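\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,natbib}
\usepackage[margin=2cm]{geometry}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand*\R{\mathbb R}
\newcommand*\Epot{E_{pot}}
\newcommand*\Ekin{E_{kin}}
\newcommand*\Etot{E_{tot}}
\newcommand*\cH{\mathcal H}
\newcommand*\cF{\mathcal F}
\newcommand*\cN{\mathcal N}
\newcommand*\jp[1]{\langle #1\rangle}
\DeclareMathOperator\divergence{div}
\DeclareMathOperator\capa{cap}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{generalassumptions}{General assumptions}
\newtheorem*{assumptionsLambda}{Assumptions on $\lambda$}
\newtheorem*{assumptionsphi}{Assumptions on $\phi$}
\newtheorem*{assumptionsPsi}{Assumptions on $\Psi$}
\numberwithin{equation}{section}

\title{\LARGE\textbf{Global Lipschitz Stability of Isotropic and Anisotropic Models in MOND}}
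\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a stability estimate with the optimal rate for spherical equilibria of the collisionless Boltzmann equation in MOND: at all times, the energy-Casimir distance to the equilibrium is at most a constant multiple of its initial value. The perturbation need not be small and may change the mass. The equilibrium is a non-increasing function of the local energy with a filled centre. It may be discontinuous or infinitely extended, and no uniqueness assumption is made. For isotropic models the estimate holds, up to translations, for perturbations without symmetry. For anisotropic models it holds for spherically symmetric perturbations. We construct global weak solutions that obey it. For spherical rearrangements of an isotropic model the constant is at most $8$. For fluid models with adiabatic exponent above $4/3$ we prove uniqueness and corresponding estimates.
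\end{abstract}

\section{Introduction}

Stars in the outskirts of galaxies move faster than the visible mass allows in Newtonian gravity. \citet{Mi83} proposed to explain this by a change of the force law at low accelerations rather than by dark matter. His theory, MOND, is reviewed by \citet{FM12}. To test it on a globular cluster or a dwarf galaxy one fits an equilibrium model to the data, and the fit is only meaningful if the model is stable.

\citet{Re15} constructed spherical equilibria in MOND, and \citet{Fr24a} began the rigorous study of their non-linear stability. He showed that an isotropic model which minimizes an energy-Casimir functional is stable against spherically symmetric perturbations of the same mass, provided the minimizer is unique. His theorem gives no rate, and uniqueness is checked numerically in one example. Anisotropic models, such as the Michie models that \citet{Ib11} fitted to NGC 2419, are not covered. Neither are the isothermal spheres, which have finite mass in MOND \citep{Mi84}.

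In Newtonian physics, linear stability of models that decrease with the local energy goes back to \citet{An61} and \citet{DFB71}. \citet{LMR11,LMR12} proved their non-linear stability, against spherical perturbations for anisotropic models and against general ones for isotropic models. \citet{Le16} obtained a quantitative version near isotropic equilibria.

Here we prove that in MOND perturbations of any size are amplified at most by a constant factor. Sections \ref{sec intro collisionless} and \ref{sec intro fluid} contain the statements. Section \ref{sec potential} provides the potential theory, including a confinement inequality without symmetry of the kind asked for in \citet[Section 5]{Fr24a}. In Section \ref{sec minimizers} we show that every model minimizes the energy among its spherical rearrangements. The stability proofs follow in Section \ref{sec stability}. Section \ref{sec discussion} discusses the remaining restrictions and Section \ref{sec examples} gives examples. Weak solutions are constructed in the appendix.

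\subsection{Principal results and basic ideas -- Collisionless models} \label{sec intro collisionless}

We consider the collisionless Boltzmann equation
\begin{equation} \label{Boltzmann}
\partial_t f+v\cdot\nabla_x f-\nabla U^M_{\rho_f}\cdot\nabla_v f=0,\qquad \rho_f=\int f\diff v,\qquad x,v\in\R^3 .
\end{equation}
The QUMOND potential $U^M_\rho$ and the total energy $\Etot=\Ekin+\Epot$ are defined in Section \ref{sec potential}. In spherical symmetry a Newtonian acceleration $y$ is replaced by
\[
g(y):=\nu(y)\,y,\qquad \nu:=1+\lambda .
\]

\begin{assumptionsLambda}
We always assume \ref{La} and \ref{Lb}, and we assume \ref{Lc} where stated.
\begin{enumerate}[label=\textup{($\Lambda$\alph*)}]
\item \label{La} $\lambda(y)\ge\Lambda_1y^{-1/2}$ for small $y>0$, with $\Lambda_1>0$.
\item \label{Lb} $\lambda\in C^1((0,\infty))$, $\lambda(\infty)=0$ and $-\frac12\Lambda_2y^{-3/2}\le\lambda'(y)\le0$. In particular $0\le\lambda(y)\le\Lambda_2y^{-1/2}$.
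\item \label{Lc} $g$ is non-decreasing.
\end{enumerate}
\end{assumptionsLambda}

The first two are the assumptions of \citet{Fr24a}. The third says that more enclosed mass does not attract less. All three hold, for example, for $\lambda=y^{-1/2}$ and for $\nu=\frac12+(\frac14+\frac1y)^{1/2}$.

A \emph{model} is a function
\[
f_0=\phi(E,L),\qquad E=\tfrac12|v|^2+U_0(r),\quad L=|x\times v|^2,\quad r=|x|,
\]
of mass $M\in(0,\infty)$, such that $U_0(r)=\int_0^rg(M_0(s)/s^2)\diff s$. Here $M_0(r)$ is the mass of $\rho_0:=\rho_{f_0}$ in the ball $B_r$.

\begin{assumptionsphi}
$\phi:\R\times[0,\infty)\to[0,\infty)$ is a Borel function with the following properties.
\begin{enumerate}[label=\textup{($\phi$\arabic*)}]
\item $\phi$ is non-increasing in $E$.
\item \label{phi2} $\phi(E,L)\le C\exp(-\beta E)$ for some $\beta$ with $\beta\liminf_{r\to\infty}U_0(r)/\log r>3$.
\item \label{phi3} $\phi(E,L)\to\infty$ as $E\to-\infty$, and $\phi(E,L)\le C(1+|E|)^k$ for $E\le0$, where $0<k<3/2$.
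\end{enumerate}
\end{assumptionsphi}

By \ref{La} the $\liminf$ is positive, so \ref{phi2} holds whenever there is a cut-off energy. The values of $\phi$ at $E<0$ do not enter $f_0$, so \ref{phi3} can always be arranged. The model is \emph{isotropic} if $\phi$ does not depend on $L$. It has a \emph{core} if $\liminf_{r\to0}M_0(r)/r^3>0$. Let $\kappa\in(0,\infty]$ be the smallest constant with $rM_0'\le\kappa M_0$ a.e. Models with a core have $\kappa<\infty$. An isotropic model has non-increasing density, so it has a core and $\kappa\le3$.

With $e(s,L):=\sup\{E:\phi(E,L)>s\}$ we measure the distance to $f_0$ by
\begin{equation} \label{def d}
d(f):=\iint\int_{f_0}^{f}\big(E-e(s,L)\big)\diff s\diff x\diff v\ \ge0,
\qquad
\cF:=\big\{f\ge0:\ d(f)<\infty,\ \tfrac M2\le\|f\|_1\le2M\big\}.
\end{equation}
Write $f^z=f(\cdot+z,\cdot)$. We treat two settings.
\begin{enumerate}
\item[(G)] The model is isotropic, $f$ has no symmetry, and $D(f):=\min_{z\in\R^3}d(f^z)$.
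\item[(S)] The model may be anisotropic, $f$ is spherically symmetric, and $D(f):=d(f)$.
\end{enumerate}
Two functions are \emph{rearrangements} of each other if their superlevel sets have equal measure. If the model is anisotropic, we require this at almost every fixed $L$. A solution of \eqref{Boltzmann} is \emph{reasonable} if
\begin{enumerate}[label=($f$\arabic*)]
\item \label{f1} $f(t)\in\cF$, and $t\mapsto\rho_{f(t)}$ is continuous in $L^1$,
\item \label{f2} $f(t)$ is a rearrangement of $f(0)$,
\item $\Etot(f(t))\le\Etot(f(0))$.
\end{enumerate}
For bounded, weakly continuous solutions the continuity in \ref{f1} follows from \ref{f2}, since the $L^2$-norm and the mass are then constant.

By an \emph{energy-Casimir minimizer} we mean a model of \citet{Fr24a}. This is a minimizer of $\Etot(f)+\iint\Phi(f)$ among spherically symmetric $f\ge0$ of mass $M$, where $\Phi\in C^1$ is strictly convex, $\Phi(0)=\Phi'(0)=0$, and $\Phi(s)\ge cs^{1+1/k}$ for large $s$. By Theorem 3.14 there, it is a continuous, compactly supported model with $\phi(E)=(\Phi')^{-1}((E_0-E)_+)$. Thus $e(s)=E_0-\Phi'(s)$, and for $f$ of mass $M$ our $d$ is the distance used there.

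\begin{thm} \label{thm main}
Let $f_0$ be a model with a core. Assume that \ref{Lc} holds or that $f_0$ is an energy-Casimir minimizer. Then there is a constant $C$ such that, in either setting, every reasonable solution satisfies
\begin{equation} \label{main estimate}
D(f(t))\le C\,d(f(0))\qquad\text{for all }t\ge0 .
\end{equation}
Moreover, every bounded, compactly supported $f(0)\in\cF$, spherically symmetric in setting \textup{(S)}, launches a global weak solution of \eqref{Boltzmann} that satisfies \eqref{main estimate}.
\end{thm}

The power of $d(f(0))$ cannot be improved, as $t=0$ shows. The translations are necessary in (G), because $f_0(x-tv_0,v-v_0)$ is a solution with $d(f(0))=M|v_0|^2/2$. We will see that for $d(f)\le1$
\[
\|f-f_0\|_1+\|\nabla U^N_{\rho_f}-\nabla U^N_{\rho_0}\|_2\le C\sqrt{d(f)},
\]
where $U^N$ is the Newtonian potential. If the masses agree, the $L^{3/2}$-norm of the difference of the fields obeys the same bound. So Theorem \ref{thm main} contains the stability theorem of \citet[Theorem 4.4]{Fr24a}, without its uniqueness assumption.

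In spherical symmetry we can also treat hollow models, and we can compute the constant.

\begin{thm} \label{thm spherical}
Assume \ref{Lc}, let $f_0$ be any model, and consider setting \textup{(S)}.
\begin{enumerate}[label=\textup{\alph*)}]
\item For every $\eta>0$ there is $\delta>0$ such that reasonable solutions with $d(f(0))<\delta$ satisfy $d(f(t))<\eta$ for all $t\ge0$.
\item If $\kappa<\infty$, every rearrangement $f\in\cF$ of $f_0$ satisfies
\[
\frac{d(f)}{2\kappa+2}\le\Etot(f)-\Etot(f_0)\le d(f).
\]
For such initial data \eqref{main estimate} therefore holds with $C=2\kappa+2$, and with $C=8$ for every isotropic model.
\end{enumerate}
\end{thm}

The proofs have three parts. First, we slice $f$ into its level sets and treat each slice as a fluid, as in the multiple water-bag picture of \citet{DFB71}. Each slice is compared with the corresponding slice of $f_0$ by a radial transport map. This is in the spirit of \citet{Mc97} and of the uniqueness proofs of \citet{CCH21}, and it gives Theorem \ref{thm spherical} b).

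Second, near $f_0$ we pass to the second variation by a contradiction argument of the type used by \citet{BE91} and \citet{GR07}. The non-radial part of the second variation turns out to be a sum of squares. This is a QUMOND version of the Antonov--Lebovitz theorem \citep{Leb65}.

Third, far from $f_0$ we use that the Mondian energy controls a logarithmic moment of the density. This has no Newtonian analogue, and it is the reason why no smallness is needed.

\subsection{Principal results and basic ideas -- Fluid models} \label{sec intro fluid}

The Euler equations read
\begin{equation} \label{Euler}
\partial_t\rho+\divergence(\rho u)=0,\qquad \rho\,\partial_tu+\rho(u\cdot\nabla)u=-\nabla P(\rho)-\rho\nabla U^M_\rho,\qquad P(\rho)=\rho\Psi'(\rho)-\Psi(\rho).
\end{equation}

\begin{assumptionsPsi}
$\Psi\in C^1([0,\infty))$ is strictly convex, $\Psi(0)=\Psi'(0)=0$, and $P(\rho)/\rho^\gamma$ is non-decreasing for some $\gamma>4/3$.
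\end{assumptionsPsi}

A fluid model is a density $\rho_0=\psi((E_0-U_0)_+)$ of mass $M>0$, where $\psi=(\Psi')^{-1}$ and $U_0$ is generated by $\rho_0$ as above. We set
\[
\cH_E(\rho):=\int\Psi(\rho)\diff x+\Epot(\rho),\qquad d(\rho):=\int\big[\Psi(\rho)-\Psi(\rho_0)+(U_0-E_0)(\rho-\rho_0)\big]\diff x .
\]
A solution of \eqref{Euler} is reasonable if $d(\rho(t))<\infty$, $\rho$ is continuous in $L^1$ with constant mass in $[M/2,2M]$, and $\frac12\int\rho|u|^2+\cH_E(\rho)$ never exceeds its initial value. We do not prove that such solutions exist.

\begin{thm} \label{thm fluid}
Let $\rho_0$ be a fluid model.
\begin{enumerate}[label=\textup{\alph*)}]
\item Every spherically symmetric $\rho$ of mass $M$ with $d(\rho)<\infty$ satisfies
\[
d(\rho)\le\Big(2+\frac6{3\gamma-4}\Big)\big(\cH_E(\rho)-\cH_E(\rho_0)\big).
\]
In particular, $\rho_0$ is the only fluid model of mass $M$.
\item If $\psi\in C^1([0,\infty))$, then every reasonable solution, without symmetry, satisfies as long as it exists
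\[
\int\rho|u|^2(t)\diff x+\min_zd(\rho(t)^z)\le C\Big(\int\rho|u|^2(0)\diff x+d(\rho(0))\Big).
\]
\end{enumerate}
\end{thm}

\section{Potential theory} \label{sec potential}

\begin{generalassumptions}
We write $\jp x=1+|x|$ and $\ell(x)=1+\log\jp x$. Using \ref{phi2} we fix $\varepsilon\in(0,1)$ with
\begin{equation} \label{decay}
\rho_0\le C\exp(-\beta U_0)\le C\jp x^{-3-4\varepsilon}.
\end{equation}
Fluid models have compact support and satisfy this for large $\beta$. We put $n=k+\frac32$, or $n=1/(\gamma-1)$ for fluids, so that $n<3$. Constants $c,C>0$ may depend on the model and on $\lambda$.
\end{generalassumptions}

\subsection{Newtonian potentials}

Let $U^N_\rho=-|\cdot|^{-1}*\rho$ and $F_\rho:=\nabla U^N_\rho=\mathcal K*\rho$, where $\mathcal K(x)=x/|x|^3$. For the model, $F_0:=F_{\rho_0}=h(r)x/r$ with $h:=M_0/r^2$. The inequalities of Hardy--Littlewood--Sobolev and H\"older give
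\begin{equation} \label{HLS}
\|F_\sigma\|_2^2\le C\|\sigma\|_{6/5}^2\le C\|\sigma\|_1^{(5-n)/3}\Big(\int|\sigma|^{1+1/n}\Big)^{n/3}.
\end{equation}

\begin{lem} \label{lem fields}
If $\sigma\in L^{6/5}$, $\int\ell|\sigma|<\infty$ and $\int\sigma=0$, then
\[
\|F_\sigma\|_{3/2}\le C\|\sigma\|_{6/5}+C\int\ell^{2/3}|\sigma|,\qquad\int\jp x^{-1}|F_\sigma|\le C\int\ell|\sigma| .
\]
\end{lem}

\begin{proof}
Split $\mathcal K=\mathcal K_1+\mathcal K_2$ with $\mathcal K_1=\mathcal K1_{B_1}\in L^1\cap L^{6/5}$. Young's inequality takes care of $\mathcal K_1*\sigma$. Further, $\mathcal K_2*\sigma(x)=\int(\mathcal K_2(x-y)-\mathcal K_2(x))\sigma(y)\diff y$. This kernel is bounded by $C|y||x|^{-3}$ for $|x|>2\jp y$, and by $C\jp x^{-2}+C\jp{x-y}^{-2}$ otherwise. So the $x$-integral of its $\frac32$-th power and its $x$-integral against $\jp x^{-1}$ are both at most $C\ell(y)$. Now apply Minkowski's inequality.
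\end{proof}

Let $\omega:=r^{-1/2}+r$ and $Y:=L^2(\R^3,\omega\diff x;\R^3)$. We will meet the following two conditions on a density $\sigma$:
\begin{align}
&\int\jp x^{3+2\varepsilon}\sigma^2\le1; \label{cond iso}\\
&\sigma\text{ is radial},\quad\int_{|x|<r}|\sigma|\le r^{3/2}\quad\text{and}\quad\int_{|x|>r}|\sigma|\le\jp r^{-\varepsilon}\quad\text{for all }r\ge0 . \label{cond aniso}
\end{align}
By Cauchy--Schwarz, \eqref{cond iso} implies both bounds of \eqref{cond aniso} up to a constant.

\begin{lem} \label{lem compact}
The fields $F_\sigma$ with $\int\sigma=0$ and \eqref{cond iso} or \eqref{cond aniso} form a set that is relatively compact in $Y$ and bounded in $L^{3/2}$.
\end{lem}

\begin{proof}
Under \eqref{cond aniso}, $F_\sigma=m(r)x/r^3$, where $m$ has variation at most $1$ and $|m|\le\min(r^{3/2},r^{-\varepsilon})$. This gives a majorant in $Y\cap L^{3/2}$. Helly's theorem and dominated convergence give compactness.

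Under \eqref{cond iso}, $F_\sigma$ is bounded in $L^{3/2}$ by Lemma \ref{lem fields}. It is also bounded in $H^1$, so the set is relatively compact in $L^4_{loc}$. As $\omega\in L^2_{loc}$, it remains to show $\int_{R<|x|<2R}|F_\sigma|^2\le CR^{-1-2\varepsilon}$ for $R\ge1$. For the part of $\sigma$ outside $B_{R/2}$ this follows from \eqref{HLS}, because its $L^{6/5}$-norm is at most $CR^{-1/2-\varepsilon}$. On the annulus, the field of the inner part is at most
\[
R^{-2}\Big|\int_{B_{R/2}}\sigma\Big|+CR^{-3}\int_{B_{R/2}}|y||\sigma|\diff y\le CR^{-2-\varepsilon}.\qedhere
\]
\end{proof}

\subsection{Mondian potentials}

Let $Q(y)=\int_0^y\lambda(s)s\diff s$ and $W(F)=\frac12|F|^2+Q(|F|)$, so that $\nabla W(F)=\nu(|F|)F$. The QUMOND field \citep{Mi10,Fr24b} is
\[
\nabla U^M_\rho:=\mathbb P\,\nabla W(F_\rho)=F_\rho+\mathbb P\big(\lambda(|F_\rho|)F_\rho\big).
\]
Here $\mathbb P=\nabla\Delta^{-1}\divergence$ is the projection onto gradients, which is bounded on $L^p$ for $1<p<\infty$. Put
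\[
b(F,\xi):=W(F+\xi)-W(F)-\nabla W(F)\cdot\xi .
\]
By \ref{Lb} the derivative of $\lambda(|F|)F$ is bounded by $C|F|^{-1/2}$, and $\int_0^1|F+t\xi|^{-1/2}\diff t\le C(|F|+|\xi|)^{-1/2}$. Hence $\lambda(|F|)F$ is $\frac12$-H\"older continuous and
\begin{equation} \label{b bound}
\big|b(F,\xi)-\tfrac12|\xi|^2\big|\le C|\xi|^2(|F|+|\xi|)^{-1/2}\le C|\xi|^{3/2}.
\end{equation}
Distinguishing whether $|\xi'|$ or $|\xi''|$ is larger, we get
\begin{equation} \label{b split}
|b(F,\xi'+\xi'')|\le C\big((1+|F|^{-1/2})|\xi'|^2+|\xi''|^2+|\xi''|^{3/2}\big).
\end{equation}
Under \ref{Lc}, $W$ is convex and $b\ge0$.

\subsection{Potential energy}

We call $\rho\ge0$ \emph{admissible} if $\rho\in L^{1+1/n}$, $\int\ell\rho<\infty$ and $q:=\|\rho\|_1/M\in[\frac12,2]$. In MOND only energy differences between equal masses are finite. We take $q\rho_0$ as the reference density and define
\[
\Epot(\rho):=-\frac1{4\pi}\int\big(W(F_\rho)-W(qF_0)\big)\diff x,\qquad \Ekin(f):=\frac12\iint|v|^2f\diff x\diff v .
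\]
Another reference density would only add a function of the mass. Let $\xi_\rho:=F_\rho-qF_0$ and $U_{[q]}(r):=\int_0^rg(qh(s))\diff s$. By \ref{La} and \ref{Lb},
\begin{equation} \label{Uq}
c\ell-C\le U_{[q]}\le C\ell,\qquad 0\le U_{[q]}'\le C\jp r^{-1},\qquad|U_{[q]}-U_0|\le C|q-1|\,\ell .
\end{equation}
By Lemma \ref{lem fields} and \eqref{b bound}, the integral defining $\Epot$ converges absolutely. The flux of $\xi_\rho$ through $\partial B_r$ is $-4\pi\int_{|x|>r}(\rho-q\rho_0)$, so Fubini's theorem gives
\begin{equation} \label{Epot expansion}
\Epot(\rho)=\int U_{[q]}(\rho-q\rho_0)\diff x-B(\rho),\qquad B(\rho):=\frac1{4\pi}\int b(qF_0,\xi_\rho)\diff x .
\end{equation}
With $\sigma=\rho-q\rho_0$ we have
\begin{equation} \label{B rough}
|B(\rho)|\le C\Big(\|\sigma\|_{6/5}^2+\|\sigma\|_{6/5}^{3/2}+\Big(\int\ell^{2/3}|\sigma|\Big)^{3/2}\Big).
\end{equation}
$\Epot$ is invariant under translations of $\rho$. Indeed $W(qF_0)=O(r^{-3})$, so its integrals over $B_R$ and $B_R(z)$ differ by $O(1/R)$.

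We normalize the capacity by $\capa\bar B_R=R$. We use the quantitative isocapacitary inequality \citep{DMM21}: if $G\subset\R^3$ is open and bounded with $|G|=|B_R|$, then
\begin{equation} \label{isocap}
\capa\bar G\ge R\Big(1+c\min_z\frac{|G\triangle B_R(z)|^2}{|B_R|^2}\Big).
\end{equation}

\begin{lem}[Confinement] \label{lem confinement}
For every admissible $\rho$ there is $z\in\R^3$ with
\[
c\int\ell\rho^z\diff x\le\Epot(\rho)+C\big(1+\|\rho\|_{6/5}^2\big).
\]
If $\rho$ is spherically symmetric, one can take $z=0$.
\end{lem}

\begin{proof}
Let $m=qM$. For $\tau>0$ put $R=\sqrt{m/\tau}$ and
\[
A_\tau(\rho):=\int\min(|F_\rho|,\tau)^2\diff x,\qquad A_\tau^*:=\int\min(m/r^2,\tau)^2\diff x=4\tau^2|B_R| .
\]
\emph{Step 1.} We claim that $A_\tau(\rho)\le A^*_\tau$, which is a comparison in the manner of \citet{Ta76}. We also claim that for each $\eta\in(0,\frac12)$ there is $c_\eta>0$ with this property: if $A_\tau(\rho)>(1-c_\eta)A_\tau^*$, then some ball of radius $2R$ carries mass at least $(1-\eta)m$.

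Let $V=-U^N_\rho$ and consider the open set $\Omega=\{V>m/R\}$. We have
\[
\int_{\R^3\setminus\Omega}|\nabla V|^2=4\pi\int\rho\min(V,m/R)\le4\pi m^2/R=3\tau^2|B_R| ,
\]
and therefore $A_\tau(\rho)\le\tau^2(3|B_R|+|\Omega|)$. If $K\subset\Omega$ is compact, with equilibrium measure $\mu_K$ and equilibrium potential $V_K\le1$, then
\begin{equation} \label{cap bound}
\frac mR\capa K\le\int V\diff\mu_K=\int V_K\rho\le m .
\end{equation}
Exhausting $\Omega$ and using \eqref{isocap}, we find $|\Omega|\le|B_R|$. This is the first claim.

If $A_\tau(\rho)>(1-c_\eta)A^*_\tau$, there is an open $G\Subset\Omega$ with $|G|>(1-4c_\eta)|B_R|$, while $\capa\bar G\le R$. For $c_\eta$ small, \eqref{isocap} yields a $z$ with $|G\cap B_R(z)|\ge(1-\eta/2)^3|B_R|$. The closure $K$ of this intersection has capacity at least $(1-\eta/2)R$. By the maximum principle $V_K\le\frac12$ outside $B_{2R}(z)$. So \eqref{cap bound} shows that the mass outside $B_{2R}(z)$ is at most $\eta m$.

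\emph{Step 2.} We have $Q(y)=\frac12\int_0^\infty\min(y,\tau)^2|\lambda'(\tau)|\diff\tau$. By Fubini, the contribution of $Q$ to $8\pi\Epot(\rho)$ is $\int_0^\infty(A_\tau(q\rho_0)-A_\tau(\rho))|\lambda'|\diff\tau$. Since $1-M_0(r)/M\le Cr^{-\varepsilon}$,
\[
A^*_\tau-A_\tau(q\rho_0)\le C\int r^{-\varepsilon}\min(m/r^2,\tau)^2\diff x\le C\tau^{(1+\varepsilon)/2},
\]
and this is integrable against $|\lambda'|$ on $(0,1)$. For $\tau>1$ we use $A_\tau(\rho)\le\|F_\rho\|_2^2$. Thus
\[
\frac1{8\pi}\int_0^1\big(A_\tau^*-A_\tau(\rho)\big)|\lambda'(\tau)|\diff\tau\le\Epot(\rho)+C(1+\|\rho\|_{6/5}^2)=:X .
\]
Let $R_*$ be the infimum of all $R\ge\sqrt m$ for which some ball of radius $2R$ carries mass at least $(1-\eta)m$. By Step 1, $A_\tau^*-A_\tau(\rho)\ge c_\eta A_\tau^*$ for $m/R_*^2<\tau<1$. Integration by parts and \ref{La} give $\int_{\tau_1}^1\tau^{1/2}|\lambda'|\diff\tau\ge\frac12\Lambda_1\log(1/\tau_1)-C$. Hence $\log R_*\le C_\eta(1+X)$.

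\emph{Step 3.} After a translation, $B_{6R_*}$ carries mass at least $(1-\eta)m$. For symmetric $\rho$ no translation is needed, since a ball with more than half of the mass meets its mirror image and so contains the origin. By H\"older's inequality, $\int_{|x|>6R_*}\ell^{2/3}\rho\le(\eta m)^{1/3}(\int\ell\rho)^{2/3}$. Now \eqref{Uq}--\eqref{B rough} yield
\[
c\int\ell\rho\le C+\Epot(\rho)+B(\rho)\le C_\eta\big(1+X+\|\rho\|_{6/5}^2\big)+C\eta^{1/2}\int\ell\rho ,
\]
with $c$ and $C$ independent of $\eta$. We fix $\eta$ small and absorb the last term.
\end{proof}

\section{The models as minimizers} \label{sec minimizers}

\begin{generalassumptions}
From now on we are in setting \textup{(G)} or \textup{(S)}. If the model is anisotropic, \ref{Lc} holds.
\end{generalassumptions}

Under \ref{Lc} the function $r^2g(m/r^2)=m\,\nu(m/r^2)$ is non-decreasing in both $m$ and $r$. Therefore
\begin{equation} \label{monotone}
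r^2U_0'(r)\quad\text{and}\quad r^3U_0'(r)\quad\text{are non-decreasing if \ref{Lc} holds.}
\end{equation}

\subsection{The distance and the expansion of the energy}

\begin{lem} \label{lem distance}
Let $f\in\cF$ and $d=d(f)$.
\begin{enumerate}[label=\textup{\alph*)}]
\item $\iint(|v|^2+\ell)f+\int\rho_f^{1+1/n}\le C(1+d)$ and $\|f-f_0\|_1^2\le Cd$.
\item $\rho_f-\rho_0=\sigma'+\sigma''$, where $\int(\ell|\sigma''|+|\sigma''|^{1+1/n})\le Cd$, and $\sigma'$ is $C\sqrt d$ times a function that satisfies \eqref{cond iso} if the model is isotropic and \eqref{cond aniso} otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Sigma$ be the set of all $(s,x,v)$ with $s$ between $f_0(x,v)$ and $f(x,v)$. Then $d=\int_\Sigma|E-e|$. We write $d=\int d_x\diff x$. For every $\eta>0$,
\begin{equation} \label{near}
|E-e(s,L)|<\eta\ \Rightarrow\ s<\phi(E-\eta,L),\qquad\text{hence}\qquad|f-f_0|\le\phi(E-\eta,L)+\frac1\eta\int1_\Sigma|E-e|\diff s .
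\end{equation}
Let $\vartheta=\min(\varepsilon/\beta,1/4)$. The choice $\eta=\vartheta(|v|^2+\ell)$, together with \ref{phi2} and \eqref{decay}, gives the moment bound. A constant $\eta\ge1$ and \ref{phi3} give $\int|f-f_0|\diff v\le C\eta^n+d_x/\eta$. Thus
\begin{equation} \label{pointwise}
\int|f-f_0|\diff v\le C\big(1+d_x^{\,n/(n+1)}\big),
\end{equation}
which bounds $\int\rho_f^{1+1/n}$.

Split $\Sigma$ into $\Sigma'=\Sigma\cap\{|E-e|<\vartheta\ell\}$ and the rest $\Sigma''$. Let $\sigma'$ and $\sigma''$ be their contributions to $\rho_f-\rho_0$. Then $|\Sigma''|\le Cd$ and $\ell|\sigma''|\le Cd_x$. Using this where $d_x\le1$ and \eqref{pointwise} elsewhere, we get $|\sigma''|^{1+1/n}\le Cd_x$. On $\Sigma'$, \eqref{near} gives
\begin{equation} \label{s bound}
s\le C\exp(-\beta|v|^2/2)\jp x^{-3-3\varepsilon}.
\end{equation}

Let the model be isotropic and fix $x$. We have $\diff v=4\pi|v|\diff E$, and \eqref{s bound} says $|v|^2\le\frac2\beta\log(C\jp x^{-3-3\varepsilon}/s)$. So the part of the section $\Sigma'_x$ where $|E-e|<\eta$ has measure at most $C\eta\jp x^{-3-3\varepsilon}$. The rest has measure at most $d_x/\eta$. Optimizing in $\eta$ gives $|\Sigma'_x|^2\le C\jp x^{-3-3\varepsilon}d_x$, and \eqref{cond iso} follows.

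For an anisotropic model let $w=x\cdot v/r$, so that $\diff x\diff v=4\pi^2\diff r\diff w\diff L$. Fix $L>0$ and put $y=1/r$ and $V(y)=U_0(1/y)+Ly^2/2$. By \eqref{monotone}, $V-Ly^2/2$ is convex, so $V'^2\ge2L(V-\min V)$. Hence the increasing function $\zeta(y)=\pm\sqrt{2(V-\min V)}$ satisfies $\zeta'\ge\sqrt L$. As $E=\min V+\frac12(\zeta^2+w^2)$ and $|\diff r|=r^2|\diff y|$, we find
\[
|\{(r,w):r\le R,\ |E-e|<\eta\}|\le4\pi\eta R^2L^{-1/2}.
\]
On the shell $R/2<r\le R$ we insert $|v|^2\ge L/R^2$ into \eqref{s bound} and integrate over $s$ and $L$. The part of $\Sigma'$ over this shell then has measure at most $C\eta R^3\jp R^{-3-3\varepsilon}+d/\eta$. Optimizing in $\eta$ and summing over dyadic shells gives \eqref{cond aniso}.

In both cases $\|f-f_0\|_1=|\Sigma|\le C(\sqrt d+d)$. Since also $\|f-f_0\|_1\le3M$, a) is complete.
\end{proof}

The Casimir functional $\mathcal C(f):=-\iint\int_0^fe(s,L)\diff s\diff x\diff v$ converges absolutely, and $|\mathcal C(f)|\le C(1+d(f))$. This follows from the lemma and from $\int_0^{f_0}(e-E)\diff s=\int_E^\infty\phi\le C\exp(-\beta E)$. It is invariant under rearrangements, and
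\begin{equation} \label{d formula}
d(f)=\Ekin(f)+\int U_0\rho_f+\mathcal C(f)-\text{const}.
\end{equation}
In setting (G), therefore, $z\mapsto d(f^z)$ is $C^1$ and tends to infinity. So $D(f)$ is attained, and
\begin{equation} \label{orthogonal}
d(f)=D(f)\quad\Rightarrow\quad\int(\rho_f-\rho_0)\nabla U_0\diff x=0 .
\end{equation}
We define
\begin{equation} \label{def H}
\cH(f):=d(f)-B(\rho_f)+\int(U_{[q]}-U_0)(\rho_f-q\rho_0)\diff x .
\end{equation}
By \eqref{Epot expansion} and \eqref{d formula}, $\cH$ equals $\Etot+\mathcal C$ up to a function of the mass, and $\cH(f_0)=0$. If the model has a core, then $1+h^{-1/2}\le C\omega$. In this case
\[
B_2(\xi):=\frac1{8\pi}\int D^2W(F_0)[\xi,\xi]\diff x=\frac1{8\pi}\int\Big(\nu(h)|\xi|^2+h\nu'(h)\big(\xi\cdot\tfrac xr\big)^2\Big)\diff x
\]
is a continuous quadratic form on $Y$.

\begin{lem} \label{lem expansion}
Let $f,f_j\in\cF$.
\begin{enumerate}[label=\textup{\alph*)}]
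\item $|B(\rho_f)|+|\cH(f)-d(f)|\le C\|\rho_f-\rho_0\|_1^{1/2}(1+d(f))$.
\item If $d(f)\le1$, then $\|\xi_{\rho_f}\|_2+\|\xi_{\rho_f}\|_{3/2}\le C\sqrt{d(f)}$, and the last term of \eqref{def H} is at most $C|q-1|\sqrt{d(f)}$ in modulus.
\item Let the model have a core. Then $|B(\rho_f)|+|\cH(f)|\le Cd(f)$. If $d(f_j)\le\delta_j^2\to0$, there is $\xi\in Y$ such that, along a subsequence,
\[
\delta_j^{-1}\xi_{\rho_{f_j}}\to\xi\ \text{ in }L^2,\qquad\delta_j^{-2}B(\rho_{f_j})\to B_2(\xi).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Part a) follows from \eqref{HLS}, \eqref{Uq}, \eqref{B rough} and Lemma \ref{lem distance} a), since $(\int\ell^{2/3}|\sigma|)^{3/2}\le\|\sigma\|_1^{1/2}\int\ell|\sigma|$.

Let $d=d(f)\le1$. Subtract from $\sigma'$ and $\sigma''$ the multiples of $\rho_0$ that make their integrals vanish. By \eqref{decay} this preserves the bounds of Lemma \ref{lem distance} b). It splits $\rho_f-q\rho_0$, and accordingly $\xi_{\rho_f}=\xi'+\xi''$. Since $\int|\sigma''|^{6/5}\le Cd$, Lemma \ref{lem fields} gives
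\[
\|\xi''\|_2^2+\|\xi''\|_{3/2}^{3/2}\le Cd^{5/4}.
\]
Lemma \ref{lem compact} applies to $\xi'/(C\sqrt d)$, and $\int\ell|\sigma'|\le C\sqrt d$. This proves b).

The bounds in c) follow from \eqref{b split} if $d\le1$ and from a) otherwise. Along a subsequence $\xi_j'/\delta_j\to\xi$ in $Y$ and $(\xi_j'+\xi_j'')/\delta_j\to\xi$ a.e. As $q_j\to1$ and $W\in C^2(\R^3\setminus\{0\})$, the integrands $\delta_j^{-2}b(q_jF_0,\xi_j'+\xi_j'')$ converge a.e.\ to $\frac12D^2W(F_0)[\xi,\xi]$. Their majorants from \eqref{b split} converge in $L^1$, so the integrals converge.
\end{proof}

\subsection{Slicing a model into fluids}

We describe a distribution function by a family $\varrho=(\varrho_\alpha)$ of \emph{layers}. Each layer is a fluid in $N$ dimensions, with internal energy $\Psi$, in a potential $V_\alpha$.
\begin{itemize}
\item For an isotropic model, $\alpha=s$, $\diff\alpha=\diff s$, $N=3$ and $\varrho_s(x)=|\{v:f>s\}|$. We put $V_\alpha=U_0$. The function $\Psi(\varrho)=c\varrho^{5/3}$ is the integral of $\frac12|v|^2$ over the centred ball of volume $\varrho$, so $\gamma=\frac53$.
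\item For an anisotropic model, $\alpha=(s,L)$, $\diff\alpha=4\pi^2\diff s\diff L$, $N=1$ and $\varrho_{s,L}(r)=|\{w:f>s\}|$. We put $V_\alpha=U_0+L/(2r^2)$ and $\Psi(\varrho)=\int_{|w|<\varrho/2}\frac12w^2\diff w=\varrho^3/24$, so $\gamma=3$.
\item A fluid model consists of a single layer, with $N=3$, $V_\alpha=U_0$ and $e_\alpha=E_0$.
\end{itemize}
In the first two cases $e_\alpha=e(s,L)$. We set $\mu:=N(\gamma-1)$, so $\mu=2$ for all collisionless models. The layers of the model are $\varrho_{0,\alpha}=(\Psi')^{-1}((e_\alpha-V_\alpha)_+)$. For any family let
\[
d(\varrho):=\iint\big[\Psi(\varrho_\alpha)-\Psi(\varrho_{0,\alpha})+(V_\alpha-e_\alpha)(\varrho_\alpha-\varrho_{0,\alpha})\big]\diff\alpha,
\qquad
\Delta(\varrho):=\int\Big|\int(\varrho_\alpha-\varrho_{0,\alpha})\Big|\diff\alpha .
\]
The inner integrals are taken with respect to $\diff x$ if $N=3$ and $\diff r$ if $N=1$. The integrand of $d$ is non-negative and convex in $\varrho_\alpha$, and it vanishes at $\varrho_{0,\alpha}$.

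Let $\varrho$ be the layers of $f$. Centred balls minimize the kinetic energy, so $d(\varrho)\le d(f)$. Further, $\Delta(f):=\Delta(\varrho)$ is invariant under rearrangements, and $M|q-1|\le\Delta(f)\le\|f-f_0\|_1$.

Conversely, given any family $\varrho$, let $A$ be the set of $(s,x,v)$ formed by the centred balls, or intervals, of size $\varrho_\alpha$. The function $f=\int1_A\diff s$ has the same spatial density as $\varrho$. It satisfies $d(f)\le d(\varrho)$, because $e$ is non-increasing in $s$. Hence all statements on densities in Lemmas \ref{lem distance} and \ref{lem expansion} also hold for families.

\begin{lem}[One layer] \label{lem layer}
Fix $\alpha$, with $L>0$ if $N=1$, and drop it from the notation. Let $\varrho\ge0$ be radial, with the same mass as $\varrho_0$ and with $\Psi(\varrho)+V\varrho$ integrable. Let $T(r)$ be the radius within which $\varrho_0$ has as much mass as $\varrho$ has within $r$. Then
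\[
\int\big[\Psi(\varrho)-\Psi(\varrho_0)+V(\varrho-\varrho_0)\big]r^{N-1}\diff r\ge\int J(T(r),r)\,\varrho\,r^{N-1}\diff r,
\]
where
\[
J(r_0,r):=U_0(r)-U_0(r_0)+\frac{r_0U_0'(r_0)}\mu\Big(\Big(\frac{r_0}r\Big)^\mu-1\Big).
\]
\end{lem}

\begin{proof}
The set $\{\varrho_0>0\}=\{V<e\}$ is a bounded interval. For $N=1$ this follows from \eqref{monotone}, and then the interval stays away from $0$. Let $m(r)=\int_0^r\varrho s^{N-1}\diff s$. On the interval $I=\{0<m(r)<m(\infty)\}$ the map $T$ is locally absolutely continuous, and $T^{N-1}T'=t\,r^{N-1}$ with $t:=\varrho/\varrho_0(T)$. Put
\[
\zeta=T/r,\qquad Z=T^N(\zeta^\mu-1)/\mu,\qquad P_0=P(\varrho_0(T)).
\]
Young's inequality $\gamma t\zeta^\mu\le t^\gamma+(\gamma-1)\zeta^{N\gamma}$ gives
\[
r^{1-N}Z'=\frac{t(\gamma\zeta^\mu-1)}{\gamma-1}-\zeta^{N\gamma}\le\frac{t^\gamma-t}{\gamma-1}.
\]
Since $P(y)/y^\gamma$ is non-decreasing,
\[
\Psi(\varrho)-t\Psi(\varrho_0(T))=\varrho\int_{\varrho_0(T)}^\varrho\frac{P(y)}{y^2}\diff y\ge P_0\frac{t^\gamma-t}{\gamma-1}.
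\]
The model is in hydrostatic equilibrium, $(P(\varrho_0))'=-\varrho_0V'$, so $P_0'=-V'(T)\varrho\,(r/T)^{N-1}$. Altogether,
\begin{equation} \label{layer pointwise}
(P_0Z)'\le\Big[\Psi(\varrho)-t\Psi(\varrho_0(T))-\varrho\,TV'(T)\frac{\zeta^\mu-1}\mu\Big]r^{N-1}.
\end{equation}

We check that $P_0Z$ vanishes at both ends of $I$. At the right end $P_0\to0$ and $Z$ is bounded. Near the left end, if $N=3$, we have $T^3\le Cm(r)$, and H\"older's inequality gives $|Z|\le Cm(r)+C\int_0^r\varrho^\gamma s^2\diff s\to0$. If $N=1$, we have $|Z|\le Cr^{-2}$ and $P_0\le Cm(r)\le Cr^2\int_0^r\varrho s^{-2}\diff s$ there, and the last integral tends to zero.

Now integrate \eqref{layer pointwise} over $I$ and add $\int V(\varrho-\varrho_0)r^{N-1}=\int(V(r)-V(T))\varrho\,r^{N-1}$. This is the claim with $V$ in place of $U_0$ in $J$. For $N=1$ the terms containing $L$ cancel, because $\mu=2$.
\end{proof}

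\subsection{A lower bound for the energy}

For a spherically symmetric $\rho$ of mass $M$ let $M_\rho(r)=\int_{B_r}\rho$. Let $r_\rho(m)$ and $r_0(m)$ be the generalized inverses of $M_\rho$ and $M_0$. We define
\[
\cN(\rho):=\int_0^\infty\int_{M_\rho(r)}^{M_0(r)}\Big(1-\Big(\frac{r_0(m)}r\Big)^{\mu-1}\Big)g\Big(\frac m{r^2}\Big)\diff m\diff r .
\]
The inner integral is positive unless $M_\rho(r)=M_0(r)$.

\begin{prop} \label{prop radial}
Assume that \ref{Lc} holds or that there is a single layer. Let $\varrho$ be a radial family with $d(\varrho)<\infty$ and $\Delta(\varrho)=0$, and let $\rho$ be its density. Then
\[
d(\varrho)-B(\rho)\ge\cN(\rho).
\]
If $\kappa':=\kappa/(\mu-1)$ is finite, then $B(\rho)\le(2\kappa'+1)\cN(\rho)$. Hence $B(\rho)\le\theta\,d(\varrho)$ with $\theta=\frac{2\kappa'+1}{2\kappa'+2}<1$.
\end{prop}

\begin{proof}
We integrate Lemma \ref{lem layer} over $\alpha$. This gives $d(\varrho)\ge\int J\diff\Pi$ for a measure $\Pi$ on pairs $(r_0,r)$ with marginals $\diff M_0$ and $\diff M_\rho$. For a single layer, $\Pi$ is the monotone coupling $m\mapsto(r_0(m),r_\rho(m))$. Otherwise $\mu=2$, and the only term of $J$ that depends on both variables is $\frac12r_0^3U_0'(r_0)\,r^{-2}$. By \eqref{monotone} it is a non-negative superposition of indicators of sets $\{r_0>R_1,\ r<R_2\}$. Such a set has $\Pi$-measure at least $(M_\rho(R_2)-M_0(R_1))_+$, with equality for the monotone coupling. So in all cases
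\[
d(\varrho)\ge\int_0^MJ(r_0(m),r_\rho(m))\diff m=\int_0^M\int_{r_0(m)}^{r_\rho(m)}\Big[U_0'(r)-\Big(\frac{r_0(m)}r\Big)^{\mu+1}g\Big(\frac m{r_0(m)^2}\Big)\Big]\diff r\diff m .
\]
By the shell theorem and Fubini,
\begin{equation} \label{B radial}
B(\rho)=\int_0^\infty\int_{M_\rho(r)}^{M_0(r)}\Big[g(h(r))-g\Big(\frac m{r^2}\Big)\Big]\diff m\diff r=\int_0^M\int_{r_0(m)}^{r_\rho(m)}\Big[U_0'(r)-g\Big(\frac m{r^2}\Big)\Big]\diff r\diff m .
\end{equation}
The difference of the two integrands is
\[
\frac m{r^2}\Big[\nu\Big(\frac m{r^2}\Big)-\Big(\frac{r_0}r\Big)^{\mu-1}\nu\Big(\frac m{r_0^2}\Big)\Big].
\]
As $\nu$ is non-increasing, this is at least the integrand of $\cN$ for $r>r_0$, and at most that integrand for $r<r_0$. The first claim follows.

For the second we compare the inner integrals of \eqref{B radial} and $\cN$ at fixed $r$. Substitute $m=tM_0(r)$, and put $t_1=M_\rho(r)/M_0(r)$ and $G(t)=g(th)/g(h)$. Then $G(t)\ge t$ for $t\le1$ and $G(t)\le t$ for $t\ge1$. Since $M_0(r)r^{-\kappa}$ is non-increasing, $(r_0(m)/r)^{\mu-1}$ is at most $t^{1/\kappa'}$ for $t<1$ and at least $t^{1/\kappa'}$ for $t>1$. So it suffices to show
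\[
\int_{t_1}^1(1-G)\diff t\le(2\kappa'+1)\int_{t_1}^1(1-t^{1/\kappa'})G\diff t .
\]
For $t_1>1$ this follows from $G-1\le(1-1/t)G\le\kappa'(t^{1/\kappa'}-1)G$. For $t_1<1$ it suffices to treat $G(t)=t$. The function $(2\kappa'+1)(1-t^{1/\kappa'})t-(1-t)$ is concave, equals $-1$ at $0$, vanishes at $1$, and has integral zero over $(0,1)$. It is therefore first negative and then non-negative, and its integral over $(t_1,1)$ is non-negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm spherical} b)]
For a rearrangement of $f_0$ we have $q=1$, $\Delta(f)=0$ and $\Etot(f)-\Etot(f_0)=\cH(f)=d(f)-B(\rho_f)$. Now use $0\le B(\rho_f)\le\theta d(f)$, where $\kappa'=\kappa$.
\end{proof}

A general perturbation changes the masses of the layers. We restore them as follows.

\begin{lem} \label{lem correction}
For every radial family $\varrho$ with density $\rho$ there is a radial family $\tilde\varrho$ with density $\tilde\rho$ such that $\Delta(\tilde\varrho)=0$, $d(\tilde\varrho)\le d(\varrho)$ and $\|\tilde\rho-\rho\|_1\le\Delta(\varrho)$.
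\end{lem}

\begin{proof}
If $\varrho_\alpha$ is too heavy, subtract $t_\alpha(\varrho_\alpha-\varrho_{0,\alpha})_+$. If it is too light, add $t_\alpha(\varrho_{0,\alpha}-\varrho_\alpha)_+$. Some $t_\alpha\in[0,1]$ gives the right mass. The new layer lies pointwise between $\varrho_\alpha$ and $\varrho_{0,\alpha}$, so the integrand of $d$ does not increase.
\end{proof}

\section{Stability} \label{sec stability}

\subsection{Stability in the collisionless situation}

We allow an error $\delta\ge0$ in the energy inequality, which will be needed in the appendix. So we consider any curve $f(t)$ that satisfies \ref{f1}, \ref{f2} and
\begin{equation} \label{slack}
\Etot(f(t))\le\Etot(f(0))+\delta,\qquad\text{and we put}\quad d_0:=d(f(0))+\delta .
\end{equation}
Large perturbations are controlled by confinement alone.

\begin{lem} \label{lem large}
For every model and every such curve, $D(f(t))\le C(1+d_0)$.
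\end{lem}

\begin{proof}
By Lemmas \ref{lem distance} and \ref{lem expansion} a), $\Etot+|\mathcal C|\le C(1+d_0)$ at time $0$, and hence at time $t$. Let $f=f(t)^z$ with $z$ from Lemma \ref{lem confinement}. By \eqref{d formula}, that lemma, \eqref{HLS} and Lemma \ref{lem distance},
\[
d(f)\le C\Big(1+d_0+\Ekin(f)+\int\ell\rho_f\Big)\le C\big(1+d_0+\|\rho_f\|_{6/5}^2\big)\le C(1+d_0)+C(1+d(f))^{n/3}.
\]
Since $d(f)<\infty$ and $n<3$, the claim follows.
\end{proof}

Small perturbations are controlled by the following estimate.

\begin{prop} \label{prop coercive}
Under the assumptions of Theorem \ref{thm main} there are $\eta_0,C>0$ such that every $f\in\cF$ with $\|\rho_f-\rho_0\|_1\le\eta_0$ satisfies
\[
D(f)\le C\big(\cH(f)+C\Delta(f)^2\big).
\]
\end{prop}

\begin{proof}
\emph{Step 1: passing to the second variation.} Otherwise there are $f_j$ with densities $\rho_j\to\rho_0$ in $L^1$ and
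\[
\cH(f_j)+j\Delta(f_j)^2<D(f_j)/j .
\]
Lemma \ref{lem expansion} a) shows $d(f_j)\to0$. In setting (G), $\cH$ and $\Delta$ are translation invariant. So in both settings we may assume $\delta_j^2:=d(f_j)=D(f_j)\to0$. We have $\delta_j>0$, since $f_0$ violates the above inequality. By Lemma \ref{lem expansion} c), $\Delta(f_j)=o(\delta_j)$, and hence $q_j-1=o(\delta_j)$. We pass to subsequences freely. By Lemma \ref{lem expansion} b) and c), $\xi_{\rho_j}/\delta_j\to\xi$ and $\cH(f_j)/\delta_j^2\to1-B_2(\xi)$. Therefore
\begin{equation} \label{B2 geq 1}
B_2(\xi)\ge1 .
\end{equation}
Let $\varrho_j$ be the layers of $f_j$. A bar denotes the average over all rotations. By convexity, $\bar d:=\lim d(\bar\varrho_j)/\delta_j^2\le1$. In Steps 2 and 4 we show
\begin{equation} \label{radial claim}
B_2(\bar\xi)\le\bar d,\qquad\text{with equality only if }\bar\xi=0 .
\end{equation}
In setting (S) we have $\xi=\bar\xi$, and \eqref{radial claim} already contradicts \eqref{B2 geq 1}.

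\emph{Step 2: proof of \eqref{radial claim} under \ref{Lc}.} Apply Lemma \ref{lem correction} to $\bar\varrho_j$. This changes the densities by $o(\delta_j)$ in $L^1$, and hence the fields by $o(\delta_j)$ in $L^1_{loc}$. So the corrected families have the same limit field $\bar\xi$. Proposition \ref{prop radial} and Lemma \ref{lem expansion} c) give $B_2(\bar\xi)\le\theta\bar d$. If $\bar d=0$, then $\bar\xi=0$ by Lemma \ref{lem expansion} b).

\emph{Step 3: preparations for isotropic models.} From here on the model is isotropic. By Lemma \ref{lem distance} b), $\sigma_j'/\delta_j\rightharpoonup\sigma$ in $L^2(\jp x^{3+2\varepsilon}\diff x)$ and $\sigma_j''/\delta_j\to0$ in $L^1$. Thus $\delta_j^{-1}\int V(\rho_j-\rho_0)\to\int V\sigma$ for all bounded $V$. In particular $\int\sigma=0$ and $\xi=\nabla U$ with $U:=U^N_\sigma$.

Let $p(y)=\sup_{\varrho\ge0}(y\varrho-\Psi(\varrho))=cy_+^{5/2}$. For $\varrho\ge0$ and $y,t\in\R$ we have $\Psi(\varrho)\ge(y+t)\varrho-p(y+t)$. Therefore
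\begin{equation} \label{duality}
\Psi(\varrho)-y\varrho+p(y)\ge t\big(\varrho-p'(y)\big)-\tfrac12p''(y)t^2-C|t|^{5/2},
\end{equation}
and the left side is non-negative. Put $a_s=p''(e(s)-U_0)$ and $a=\int_0^\infty a_s\diff s$. We have $\varrho_{0,s}=p'(e(s)-U_0)$ and $e(s)\le\beta^{-1}\log(C/s)$. Hence $a$ is continuous and
\begin{equation} \label{a}
\rho_0'=-aU_0'=-a\,\nu(h)h,\qquad0\le a\le C\jp x^{-3}.
\end{equation}
Fix $s_1$ with $e(s_1)\le-1$. The layers with $s>s_1$ are empty in the model, and they carry mass at most $\delta_j^2$ in $\varrho_j$.

\emph{Step 4: proof of \eqref{radial claim} for energy-Casimir minimizers.} Here $\{a>0\}=\{U_0<E_0\}$ is a ball. Let $V\in C_c(\R^3)$ and let $c(s)$ be bounded. Take a large ball $B_R$ outside of which $V=0$ and $U_0\ge E_0+1$. Then $\rho_j$ has mass at most $\delta_j^2$ outside $B_R$. On $(0,s_1)\times B_R$ apply \eqref{duality} to $\bar\varrho_{j,s}$, with $y=e(s)-U_0$ and $t=\delta_j(c(s)-V)$. The left side is the integrand of $d(\bar\varrho_j)$. As $\Delta(f_j)=o(\delta_j)$, we obtain
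\[
\bar d\ge-\int V\bar\sigma\diff x-\frac12\iint a_s(V-c(s))^2\diff x\diff s .
\]
With $c=0$, the Riesz representation theorem gives $\bar\sigma=-aV_*$ for a radial $V_*\in L^2(a\diff x)$. Letting $V\to V_*$, we get
\[
\bar d\ge\frac12\int aV_*^2+\int c(s)\int a_sV_*\diff x\diff s-\frac12\iint a_sc(s)^2\diff x\diff s .
\]
So $\bar d\ge\frac12\int aV_*^2$, and equality forces $\int a_sV_*\diff x=0$ for a.e.\ $s$. Since $e(s)=E_0-\Phi'(s)$ is continuous, this means $\int(y-U_0)_+^{1/2}V_*\diff x=0$ for all $y<E_0$. Integrating against $(y_1-y)_+^{-1/2}$ and differentiating in $y_1$ gives $\int_{\{U_0<y_1\}}V_*=0$ for all $y_1<E_0$. So equality forces $\bar\sigma=0$.

It remains to show $B_2(\bar\xi)\le\frac12\int aV_*^2$. Let $V$ be radial and continuous, with compact support in $\{a>0\}$ and $\int aV=0$. The function $y\mapsto\int p'(e(s)-y)\diff s$ is $C^1$ with negative derivative for $y<E_0$. Hence for small $t$ there is $\tilde U=U_0+tV+o(t)$, equal to $U_0$ off the support of $V$, such that $\tilde f=\phi(\frac12|v|^2+\tilde U)$ has density $\rho_0-taV$. Taylor expansion of $p$ gives $d(\tilde f)=\frac12t^2\int aV^2+o(t^2)$. Since $f_0$ is a minimizer, $0\le\cH(\tilde f)=d(\tilde f)-B(\rho_0-taV)$. Lemma \ref{lem expansion} c) now gives $B_2(F_{aV})\le\frac12\int aV^2$. Because $\int aV_*=0$, such functions $V$ approximate $V_*$ in $L^2(a\diff x)$. Lemma \ref{lem compact} allows us to pass to the limit.

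\emph{Step 5: the non-radial part.} We are now in setting (G). Let $V\in C_c^1$ have zero mean on every sphere $\partial B_r$. Apply \eqref{duality} to $\varrho_{j,s}$ for $s<s_1$, with $y=\Psi'(\bar\varrho_{j,s})$ and $t=-\delta_jV$. The integral of the left side over all $s$ and $x$ is $d(\varrho_j)-d(\bar\varrho_j)$. Moreover $p''(y)=c\,\bar\varrho_{j,s}^{1/3}\to a_s$ in $L^1((0,s_1)\times\operatorname{supp}V)$, because $\iint|\bar\varrho_j-\varrho_0|\le\|f_j-f_0\|_1\to0$. Using $\Delta U=4\pi\sigma$ and writing $U^\perp:=U-\bar U$, we obtain
\begin{equation} \label{nonradial duality}
1-\bar d\ge-\int V\sigma-\frac12\int aV^2=\frac1{4\pi}\int\nabla V\cdot\nabla U^\perp-\frac12\int aV^2 .
\end{equation}

We abbreviate $\nu=\nu(h(r))$ and $\nu'=\nu'(h(r))$, and write $\nabla_T$ for the tangential gradient. For $\zeta\in C_c^\infty(\R^3\setminus\{0\})$ we claim
\begin{equation} \label{identity}
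\frac1{4\pi}\int\nabla(\nu\zeta)\cdot\nabla\zeta-\frac12\int a\nu^2\zeta^2=B_2(\nabla\zeta)+\Gamma(\zeta),
\end{equation}
where
\[
\Gamma(\zeta):=\frac1{8\pi}\int\Big[(\nu-h\nu')\Big(\partial_r\zeta-\frac{h'}h\zeta\Big)^2+\nu\Big(|\nabla_T\zeta|^2-\frac{2\zeta^2}{r^2}\Big)\Big]\diff x .
\]
Indeed, $8\pi$ times the difference of the integrands on the two sides of \eqref{identity} is
\[
2\nu\frac{h'}h\zeta\,\partial_r\zeta+\Big[\frac{2\nu}{r^2}-4\pi a\nu^2-(\nu-h\nu')\frac{h'^2}{h^2}\Big]\zeta^2 .
\]
Differentiating $h'+2h/r=4\pi\rho_0$ and using \eqref{a} gives $h''+2h'/r=2h/r^2-4\pi a\nu h$. So the above expression equals $r^{-2}\partial_r(r^2\nu h'h^{-1}\zeta^2)$, and its integral vanishes.

If $\zeta$ has zero spherical means, then $\int_{\partial B_r}|\nabla_T\zeta|^2\ge2r^{-2}\int_{\partial B_r}\zeta^2$, with equality only for first spherical harmonics. Since $\nu-h\nu'\ge1$, it follows that $\Gamma(\zeta)\ge0$. It also follows that $\int\omega r^{-2}(U^\perp)^2<\infty$. By radial cut-off and mollification, $U^\perp$ is therefore a limit of such test functions in the norm $(\int\omega(|\nabla\zeta|^2+r^{-2}\zeta^2))^{1/2}$. All terms of \eqref{identity} are continuous in this norm, because $|h'|\le2h/r$, $\nu+h|\nu'|\le C\omega$ and $a\nu\le Cr^{-2}$.

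We take $V=\nu\zeta$ in \eqref{nonradial duality} and let $\zeta\to U^\perp$. This gives $1-\bar d\ge B_2(\nabla U^\perp)+\Gamma(U^\perp)$. As $B_2$ is rotation invariant, \eqref{B2 geq 1} yields
\[
1\le B_2(\xi)=B_2(\bar\xi)+B_2(\nabla U^\perp)\le1-\big(\bar d-B_2(\bar\xi)\big)-\Gamma(U^\perp).
\]
By \eqref{radial claim}, $\bar\xi=0$ and $\Gamma(U^\perp)=0$. Thus $U^\perp/h$ is a first spherical harmonic that does not depend on $r$. In other words $U^\perp=z\cdot F_0$ and $\sigma=z\cdot\nabla\rho_0$ for some $z\in\R^3$. Finally \eqref{orthogonal} gives
\[
0=\int\sigma\nabla U_0\diff x=-\frac z3\int a\,U_0'^2\diff x .
\]
Hence $z=0$ and $\xi=0$, which contradicts \eqref{B2 geq 1}.
\end{proof}

\begin{thm} \label{thm slack}
Under the assumptions of Theorem \ref{thm main}, every curve with \ref{f1}, \ref{f2} and \eqref{slack} satisfies $D(f(t))\le Cd_0$ for all $t$.
\end{thm}

\begin{proof}
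By Lemma \ref{lem large} we may assume that $d_0$ is small. The conservation laws and Lemmas \ref{lem distance} and \ref{lem expansion} c) give
\[
\cH(f(t))\le\cH(f(0))+\delta\le Cd_0,\qquad\Delta(f(t))^2=\Delta(f(0))^2\le Cd_0 .
\]
Let $\eta(t)=\inf_z\|\rho_{f(t)}^z-\rho_0\|_1$, where only $z=0$ is allowed in setting (S). This function is continuous, and $\eta(0)\le C\sqrt{d_0}$. As long as $\eta(t)<\eta_0$, Proposition \ref{prop coercive} gives $D(f(t))\le Cd_0$. Lemma \ref{lem distance} then gives $\eta(t)\le C\sqrt{d_0}\le\eta_0/2$. So $\eta$ never reaches $\eta_0$.
\end{proof}

The case $\delta=0$ is the first part of Theorem \ref{thm main}. The second part is proved in the appendix.

\begin{proof}[Proof of Theorem \ref{thm spherical} a)]
Take reasonable solutions whose initial distances tend to zero, and let $f_j$ be their values at arbitrary times. It suffices to show $d(f_j)\to0$ along a subsequence. By Lemma \ref{lem large}, $d(f_j)$ is bounded. Lemmas \ref{lem distance} a) and \ref{lem expansion} a) at time $0$ give $\Delta(f_j)\to0$, $q_j\to1$ and $\limsup\cH(f_j)\le0$. By \eqref{Uq} and \eqref{def H}, the densities $\rho_j$ satisfy
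\[
d(f_j)\le B(\rho_j)+o(1).
\]
Let $\tilde\rho_j$ be the corrected densities from Lemma \ref{lem correction}. By Helly's theorem, along a subsequence $M_{\rho_j}$ and $M_{\tilde\rho_j}$ converge pointwise to a common limit $M_\infty$. By Lemma \ref{lem distance} a), the fields $\xi_{\rho_j}$ and $\xi_{\tilde\rho_j}$ are dominated by $Cr^{-2}\min(r^{3/4},1/\ell)\in L^{3/2}\cap L^2$. So $B(\rho_j)$ and $B(\tilde\rho_j)$ have the same limit, and this limit is zero if $M_\infty=M_0$ a.e. Proposition \ref{prop radial} gives $\cN(\tilde\rho_j)\le d(f_j)-B(\tilde\rho_j)\le o(1)$. Fatou's lemma now shows $M_\infty=M_0$ a.e. Hence $d(f_j)\to0$.
\end{proof}

\subsection{Stability in the fluid situation}

\begin{proof}[Proof of Theorem \ref{thm fluid}]
The assumptions on $\Psi$ imply $\Psi(\rho)\ge c\rho^\gamma$ for large $\rho$. With \eqref{Uq} this gives $\int(\Psi(\rho)+\rho^\gamma+\ell\rho)\le C(1+d(\rho))$. Define $\cH$ by \eqref{def H}. It equals $\cH_E$ up to a function of the mass, and $\Delta=M|q-1|$.

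The inequality in a) is Proposition \ref{prop radial} for a single layer, with $\kappa\le3$ and $\mu-1=3\gamma-4$. Given two models of mass $M$, we apply it with the one of larger energy as $\rho_0$ and find that they coincide.

For b), note that the velocity variable entered the proof of Theorem \ref{thm slack} only through Lemma \ref{lem distance}, \eqref{a}, \eqref{nonradial duality} and Lemma \ref{lem large}. Step 4 is not needed, since Step 2 works for a single layer without \ref{Lc}. We verify these four ingredients. Let $\{\rho_0>0\}=B_{R_0}$ and $K=2\|\rho_0\|_\infty$.

Let $\sigma'$ be the restriction of $\rho-\rho_0$ to $\{r\le2R_0,\ \rho\le K\}$, and $\sigma''$ the rest. As $\psi$ is locally Lipschitz, $\Psi$ is uniformly convex on $[0,K]$. So on this set the integrand of $d$ is at least $c\sigma'^2$. On its complement the integrand is at least $c(\ell\rho+\rho^\gamma)$, and $|\sigma''|\le\rho$. This gives Lemma \ref{lem distance} for densities, with \eqref{cond iso}.

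The density $\rho_0$ is Lipschitz, and \eqref{a} holds a.e.\ with the bounded function $a=\psi'(E_0-U_0)1_{B_{R_0}}$. This suffices for \eqref{identity}.

We turn to \eqref{nonradial duality}. The mass of $\rho_j$ outside any ball larger than $B_{R_0}$ is $O(\delta_j^2)$, so $\sigma=0$ outside $B_{R_0}$. The mass of $\rho_j$ on the radial set $\{\bar\rho_j>K\}$ is $O(\delta_j^2)$ as well. Let $p$ be the Legendre transform of $\Psi$. On $B_{R_0}\cap\{\bar\rho_j\le K\}$ we use, with $y=\Psi'(\bar\rho_j)$ and $t=-\delta_jV$,
\[
\Psi(\rho_j)-y\rho_j+p(y)\ge t(\rho_j-\bar\rho_j)-\big[p(y+t)-p(y)-p'(y)t\big].
\]
Since $p'(y)=\psi(y_+)$, the bracket divided by $\delta_j^2$ is bounded. Along a subsequence it tends to $\frac12aV^2$ a.e.\ in $B_{R_0}$. This yields \eqref{nonradial duality}, and Proposition \ref{prop coercive} follows.

Finally, let $\mathcal T=\frac12\int\rho|u|^2$ and $d_0=\mathcal T(0)+d(\rho(0))$. The proof of Lemma \ref{lem large}, with $\mathcal T+\int\Psi(\rho)$ in place of $\Ekin$, gives $\mathcal T+D\le C(1+d_0)$. For small $d_0$, Proposition \ref{prop coercive} gives $\mathcal T+cD\le\mathcal T+\cH+C\Delta^2\le Cd_0$ as long as $\eta(t)<\eta_0$. We conclude as in Theorem \ref{thm slack}.
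\end{proof}

\section{Discussion about the remaining restrictions} \label{sec discussion}

For anisotropic models we have admitted only spherically symmetric perturbations. Some restriction of this kind is to be expected, because simulations show a radial-orbit instability in MOND \citep{NCL11}. We do not prove that instability. Theorem \ref{thm main} does, however, limit its size. Let $f_1\in\cF$ be an anisotropic equilibrium near an isotropic model $f_0$. Then every reasonable solution, without symmetry, obeys
\[
\inf_z\|f(t)^z-f_1\|_1^2\le C\big(d(f(0))+d(f_1)\big).
\]
So an instability of $f_1$ saturates at an amplitude of order at most $\sqrt{d(f_1)}$.

The choice of QUMOND is not essential if \ref{Lc} holds. In the AQUAL theory of \citet{BM84}, the potential energy in dual form is \eqref{Epot expansion} with $B(\rho)$ replaced by the infimum of $\frac1{4\pi}\int b(qF_0,\xi)$ over all fields with $\divergence\xi=4\pi(\rho-q\rho_0)$. This infimum lies in $[0,B(\rho)]$. A curve along which the AQUAL energy does not increase therefore satisfies \eqref{slack} with $\delta=B(\rho_{f(0)})\le Cd(f(0))$. If it also satisfies \ref{f1} and \ref{f2}, Theorem \ref{thm slack} gives \eqref{main estimate}.

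Three further limitations should be noted. The constant in Theorem \ref{thm main} comes from a compactness argument and is not explicit. For models without a core we obtain a rate only in the situation of Theorem \ref{thm spherical} b). We also do not claim that the weak solutions of the appendix are unique.

\section{Applying our stability results} \label{sec examples}

In the collisionless examples we assume \ref{Lc} and set $\phi(E,L)=\phi(0,L)+|E|$ for $E<0$.

\emph{Models with a cut-off energy.} Theorem \ref{thm main} applies in setting (G) to polytropes $(E_0-E)_+^l$ of every exponent $l>0$, to King models, and to discontinuous profiles such as $1_{\{E<E_0\}}$. It applies in setting (S) to the Michie models
\[
\phi=A\exp(-L/L_0)\big(\exp(\beta_0(E_0-E))-1\big)_+
\]
for all positive values of the parameters. These have a core, because $\phi$ is bounded below near $E=L=0$.

\emph{Isothermal spheres.} Let $\phi=A\exp(-\beta E)$ for $E\ge0$. Suppose that $\sqrt y\,\lambda(y)\le\sqrt{a_0}$, with equality in the limit $y\to0$, as in the two examples of Section \ref{sec intro collisionless}. If the mass were infinite, then $rU_0'\to\infty$ and $\rho_0$ would decay faster than any power, which is absurd. So $M<\infty$ and $rU_0'\to\sqrt{a_0M}$. Moreover $U_0\le\sqrt{a_0M}\log r+C$ for $r\ge1$, so finite mass forces $\beta\sqrt{a_0M}>3$. This is \ref{phi2}. Hence every isothermal sphere with a regular centre obeys \eqref{main estimate} for perturbations without symmetry.

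\emph{Polytropic fluids.} For $P=K\rho^\gamma$, Theorem \ref{thm fluid} a) holds for all $\gamma>4/3$, and b) holds for $4/3<\gamma\le2$. This includes $\Psi=\frac12\rho^2$, the case in which \citet[Section 6]{Fr24a} checked uniqueness numerically. Uniqueness is now proved for every mass and every $\lambda$ with \ref{La} and \ref{Lb}, and the constant in a) equals $5$.

\appendix
\section{Appendix}

We prove the existence statement of Theorem \ref{thm main}. We regularize the field, as is usual in the Newtonian case \citep{HH84}, and apply Theorem \ref{thm slack} to the approximations.

\begin{proof}[Proof of the second part of Theorem \ref{thm main}]
\emph{The regularized problem.} Let $\chi=\chi_j\ge0$ be a radial mollifier supported in $B_{1/j}$. In \eqref{Boltzmann} we replace $\nabla U^M_\rho$ by
\[
G_\rho:=\chi*\mathbb P\,\nabla W(\chi*F_\rho).
\]
The map $F\mapsto\lambda(|F|)F$ is H\"older continuous from $L^2$ to $L^4$, and $\chi*\mathcal K\in H^1$. For fixed $j$ and fixed mass, $G_\rho$ is therefore bounded in $C_b^2$ and depends continuously on $\rho$ in the Wasserstein distance.

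We first solve the equation with the field delayed by a time $1/i$, using the initial density for negative times. This can be done step by step. The characteristic flows are locally Lipschitz, uniformly in $i$. By the Arzel\`a--Ascoli theorem a subsequence converges to a measure preserving flow, which transports $f(0)$ to a global solution $f_j$ of the regularized equation. This solution is bounded and compactly supported at each time. In setting (S) the construction preserves spherical symmetry, and the flow conserves $L$. So $f_j$ satisfies \ref{f1} and \ref{f2}.

\emph{The energy.} Let $\rho=\rho_{f_j}$ and $\mathcal J=\int vf_j\diff v$. Then $\partial_t(\chi*F_\rho)=-4\pi\mathbb P(\chi*\mathcal J)$ is continuous in time with values in $L^{4/3}\cap L^2$. By \eqref{b bound} and the symmetry of $\mathbb P$,
\[
\frac{\diff}{\diff t}\Epot(\chi*\rho)=\int\nabla W(\chi*F_\rho)\cdot\mathbb P(\chi*\mathcal J)\diff x=\int G_\rho\cdot\mathcal J\diff x=-\frac{\diff}{\diff t}\Ekin(f_j).
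\]
Next, \eqref{b bound} gives $b(F,\xi)\ge\frac12|\xi|^2-C|\xi|^{3/2}\ge-C|\xi|^{4/3}$. By scaling, $\|\mathcal K(\cdot+z)-\mathcal K\|_{4/3}^{4/3}=C|z|^{1/3}$. Since $\Epot$ is translation invariant,
\[
4\pi\big(\Epot(\chi*\rho)-\Epot(\rho)\big)=\iint\chi(z)\,b\big(\chi*F_\rho,\ F_{\rho^z}-\chi*F_\rho\big)\diff x\diff z\ge-Cj^{-1/3}.
\]
At time $0$ the left side tends to zero, by Lemma \ref{lem fields} and \eqref{Epot expansion}. Thus $f_j$ satisfies \eqref{slack} with some $\delta_j\to0$. Theorem \ref{thm slack} gives
\begin{equation} \label{approx}
D(f_j(t))\le C\big(d(f(0))+\delta_j\big),\qquad t\ge0 .
\end{equation}

\emph{The limit.} By \eqref{approx} and Lemma \ref{lem distance}, $\Ekin(f_j(t))$ and $\|\rho_{f_j(t)}\|_{1+1/n}$ are bounded. Since $\ell$ is Lipschitz, $\int\ell\rho_{f_j(t)}\le C(1+t)$. The fields are bounded in $L^2+L^4$ and $f_j$ is bounded in $L^\infty$, so the $f_j$ are equicontinuous in time as distributions. Along a subsequence, $f_j(t)\rightharpoonup f(t)$ in $L^1$ and weakly-$*$ in $L^\infty$ for every $t$.

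The Newtonian fields of a tight sequence of densities that converges weakly in $L^{1+1/n}$, $n<3$, converge strongly in $L^2$ \citep[Lemma 2.5]{Re07}. Hence the regularized fields converge to $\nabla U^M_{\rho_{f(t)}}$ in $L^2+L^4$ for every $t$. By dominated convergence in time, $f$ solves \eqref{Boltzmann} in the sense of distributions, with initial value $f(0)$.

For fixed $t$, the translations that realize $D(f_j(t))$ stay bounded, because the logarithmic moments are bounded both before and after translating. Finally $d$ is convex and, by Fatou's lemma, lower semicontinuous on $L^1$. It is therefore weakly lower semicontinuous, and \eqref{approx} gives \eqref{main estimate} in the limit.
\end{proof}

\end{document}
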